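# Relaxation Times and Optimal Descent for Energy-Decreasing Dynamics in Mean-Field Spin Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Sine and Sherrington–Kirkpatrick (SK) models indicate that greedy descent stops after about $N$ flips and reluctant descent after about $N^2$. We prove both laws, for both models, after adding a vanishing independent perturbation to the energy of each configuration. If each move is greedy with probability $P$ and reluctant otherwise, the relaxation time is $N^{2+o(1)}/(1+NP)$, uniformly in $P$. In its initial regime the reluctant dynamics loses energy $2\sqrt{2\pi}/N$ per flip. For the unperturbed SK model we construct a guided, strictly energy-decreasing rule with $O(N)$ flips that reaches the energy density of any supplied configuration to arbitrary accuracy. Guided by incremental message passing, it approaches the Parisi value in $O(N^2)$ operations, under the full-support hypothesis of that algorithm. The exponents of the unperturbed greedy and reluctant rules remain open.

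## 1 Introduction

A simple way to search for low energies in a frustrated spin system is to flip unstable spins until none is left. The outcome depends on the order of the flips. The *greedy* rule takes the largest available decrease of energy and the *reluctant* rule the smallest [1].

Bussolari, Contucci, Degli Esposti and Giardinà [2] compared the two numerically on the Sine and SK models. They found relaxation exponents close to 1 and 2, and lower final energies for the reluctant rule. For random mixtures of the rules they found intermediate exponents, and asked for a theoretical explanation.

Later work on these rules has remained largely numerical. Other interpolations were studied in [3]. Larger simulations [4] support the two exponents and suggest that the reluctant rule reaches the SK ground state energy density. The reluctant exponent appears to depend on the distribution of the couplings [5].

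The rigorous bounds known to us come from smoothed analysis of local max-cut [6]. The best of these is $O(\phi N^{7.83})$ flips for any improving rule, for independent couplings in $[-1,1]$ with densities at most $\phi$ [7]. Mean-field equations have been proved for dynamics that scan the spins in a fixed order [8]. Incremental message passing [9, 10] approaches the Parisi energy, but it is not a spin-flip descent.

We address two questions:

- Why are the exponents 1 and 2, and how does the mixture pass from one to the other?
- Must an energy-decreasing dynamics be slow in order to reach the lowest energies?

Section 3 answers the first question for a weakly perturbed energy, in a class of models that includes Sine and SK. The main tool is a rearrangement of energies that turns a reluctant descent into a reluctant ascent. It is in the spirit of the fluctuation theorem of Crooks [11]. Adding independent noise to a smooth landscape is the idea behind the rough Mount Fuji model, whose smooth part is linear and whose greedy walks are studied in [12]. Reluctant walks on pure noise have linear length [13].

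Section 4 answers the second question in the negative for the unperturbed SK model.

Two limitations should be stated plainly. The perturbation in Section 3 tends to zero, but it is much larger than the reluctant step $1/N$, so the theorems do not transfer to the unperturbed rules. The rule of Section 4 needs a guide, so it is not a new way of discovering low energies. It shows that monotonicity costs nothing in energy density and requires only linearly many flips. No simulations are used.

## 2 Greedy and Reluctant Dynamics

For $\sigma\in\{\pm1\}^N$ and a symmetric matrix $J$, let
$$H(\sigma)=-\frac12\sum_{i,j}J_{ij}\sigma_i\sigma_j,\qquad \lambda_i(\sigma)=\sigma_i(J\sigma)_i .$$
The diagonal only adds a constant, so we set it to zero. Flipping spin $i$ then changes $H$ by $2\lambda_i$. We assume
$$\|J\|\le3,\qquad \max_{i,j}|J_{ij}|\le N^{-1/3},\qquad \max_i\Big|\sum_jJ_{ij}^2-1\Big|\le N^{-1/3}.\tag{1}$$
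The Sine couplings $J_{ij}=\frac{2}{\sqrt{2N+1}}\sin\frac{2\pi ij}{2N+1}$ satisfy (1) for large $N$, since the full matrix is orthogonal. The SK couplings, independent $\mathcal N(0,1/N)$ variables, satisfy it with probability tending to one (w.h.p.).

The perturbed energy is
$$\hat H(\sigma)=H(\sigma)+y\,\zeta(\sigma),\qquad N^{-1/20}\le y\le(\log N)^{-2}.$$
The $\zeta(\sigma)$ are independent, with logistic distribution function $1/(1+e^{-s})$. W.h.p. $\max|\zeta|\le N$, so the limiting free energy and ground state energy per spin are unchanged. The density $\varrho$ and distribution function $F$ of $y\zeta$ obey
$$\varrho\le\frac1{4y},\qquad |\varrho'|\le\frac\varrho y,\qquad \varrho\le\frac Fy,\qquad \varrho(u)\le\frac{e^{-|u|/y}}y.\tag{2}$$

Fix $P\in[0,1]$, choose $\sigma_0$ uniformly, and write $E_t=\hat H(\sigma_t)$. The evolution is as follows.

1. If no neighbour of $\sigma_t$ has energy below $E_t$, stop. This time is $\tau$.
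2. Otherwise toss a coin. With probability $P$ move to the lowest neighbour (greedy). With probability $1-P$ move to the highest neighbour below $E_t$ (reluctant).

The *gain* of step $t$ is $E_t-E_{t+1}$.

## 3 Results for the Sine model and other mean-field couplings

In this section $c$ and $C$ are absolute positive constants. All statements are uniform in $P$, $y$ and $J$ satisfying (1).

**Theorem 1.** *W.h.p.*
$$\frac{c\,y^8}{\log N}\,\frac{N^2}{1+NP}\ \le\ \tau\ \le\ \frac Cy\,\frac{N^2}{1+NP}.$$

For $y=N^{-o(1)}$ the greedy and reluctant exponents are therefore 1 and 2. Every fixed $P>0$ has exponent 1, and $P=N^{-a}$ has exponent $1+\min(a,1)$. The crossover occurs when $NP$ is of order one, up to factors $N^{o(1)}$.

The constant in the reluctant cooling rate does not depend on the perturbation.

**Theorem 2.** *Let $P=0$, $T\to\infty$ and $T\le y^8N^2/\log^3N$. W.h.p.*
$$E_0-E_T=\big(2\sqrt{2\pi}+o(1)\big)\,T/N.$$

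### 3.1 Two estimates

Let $\varphi$ be the standard Gaussian density. The mean density of neighbours of $\sigma$ at the level $H(\sigma)+u$ is
$$\nu(\sigma,u)=\sum_i\varrho\big(u-2\lambda_i(\sigma)\big).$$
Call $\sigma$ *$a$-typical* if $|\nu(\sigma,u)/N-\varphi(u/2)/2|\le a$ for all $|u|\le1$.

**Lemma 1.** *For $(\log N)^{-1/2}\le a\le1/100$ and large $N$, the fraction of configurations that are not $a$-typical is at most $\exp(-ca^2y^6N)$.*

*Proof.* Take $\sigma$ uniform and fix $u$. The Berry–Esseen theorem and (1) give
$$\mathbb E\nu/N=\varphi(u/2)/2+O(y+N^{-1/3}/y),$$
and the error is $o(a)$.

Let $\psi_0,\psi_1$ be the even and odd parts of $h\mapsto\varrho(u-2h)$. Then $\nu$ is the restriction to $\{\pm1\}^N$ of
$$s\mapsto\sum_i\big[\psi_0((Js)_i)+s_i\psi_1((Js)_i)\big].$$
On $[-1,1]^N$ this function has gradient of norm at most $C\sqrt N y^{-2}$ and Hessian of norm at most $Cy^{-3}$. Adding $Cy^{-3}\|s\|^2$, which is constant on the vertices, makes it convex and $C\sqrt Ny^{-3}$-Lipschitz.

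Talagrand's inequality [14] says that a convex $L$-Lipschitz function of independent signs deviates from its median by more than $z$ with probability at most $4e^{-z^2/16L^2}$. Apply it with $z=aN/4$ on a grid of $N$ values of $u$. This suffices because $\nu/N$ is $y^{-2}$-Lipschitz in $u$. ∎

Let $D_n$ be the total gain of the reluctant moves among the first $n$ steps. The next lemma holds for an arbitrary function $H$.

**Lemma 2 (reversal).** *Fix the coins, and suppose $n_g$ of the first $n$ are greedy. For every deterministic set $\mathcal B$ of configurations,*
$$\mathbb P(\tau\ge n,\ \sigma_n\in\mathcal B,\ D_n\le\Delta)\le e^{2\Delta/y}\,N^{2n_g+1}\,2^{-N}|\mathcal B|.$$

*Proof.* Fix a self-avoiding path $\pi=(\sigma_0,\dots,\sigma_n)$. Let $\mathcal E_\pi$ be the set of landscapes for which the dynamics from $\sigma_0$ follows $\pi$ with $D_n\le\Delta$.

On each maximal run $\sigma_j,\dots,\sigma_k$ of reluctant moves, permute the energies cyclically:
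$$\hat H'(\sigma_t)=E_{t+1}\quad(j\le t<k),\qquad \hat H'(\sigma_k)=E_j .$$
Leave all other energies unchanged. This is a permutation of coordinates, so it preserves Lebesgue measure. Since $\sum_\sigma|\hat H'(\sigma)-\hat H(\sigma)|=2D_n$, (2) shows that the probability density changes by a factor at most $e^{2\Delta/y}$.

Take $j<t<k$. No neighbour of $\sigma_t$ has new energy in $(E_{t+1},E_t)$. Off the path this holds because step $t$ was reluctant. On the path it holds because the new energies are among $E_0,\dots,E_n$. Hence, in the new landscape, $\sigma_{t-1}$ is the lowest neighbour above $\sigma_t$.

Let $\mathcal E'_\pi$ be the set of landscapes with this last property at all such times $t$. We have shown that $\mathbb P(\mathcal E_\pi)\le e^{2\Delta/y}\,\mathbb P(\mathcal E'_\pi)$.

Now fix a landscape and an endpoint $\sigma_n$, and read the path backwards. The property determines $\sigma_{t-1}$ from $\sigma_t$, except when $t=n$ or when step $t-1$ or step $t$ is greedy. So the landscape lies in $\mathcal E'_\pi$ for at most $N^{2n_g+1}$ paths with that endpoint. Sum over paths ending in $\mathcal B$, giving each starting point weight $2^{-N}$. ∎

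### 3.2 The lower bound

Reveal $\zeta$ at $\sigma_t$ and its neighbours as the trajectory proceeds. Each newly revealed value is independent of the past, and $O(N^3)$ values are revealed by time $N^2$. So w.h.p. all of them satisfy
$$|y\zeta|\le10\,y\log N=o(1).\tag{3}$$
We work on this event. Here "typical" means $\frac1{100}$-typical, which implies $\nu\ge N/7$ for $|u|\le1$.

A typical configuration has a spin with $2\lambda_i\in[-3/4,-1/4]$. Otherwise (2) would give $\nu(\sigma,-1/2)=o(N)$. The dynamics therefore cannot stop at a typical configuration, and a reluctant move from one gains at most $4/5$. It suffices to show that $\sigma_0,\dots,\sigma_T$ are typical, where
$$T=\Big\lfloor\frac{c_1y^8N^2}{(1+NP)\log N}\Big\rfloor .$$

We first claim that w.h.p., for every $n\le T$ such that $\sigma_0,\dots,\sigma_{n-1}$ are typical,
$$D_n\le\Delta:=\frac{CT\log N}{yN}.\tag{4}$$
Fix the coins, the start and such a path. Condition on the energies along it, consistently with (3) and the bound $4/5$.

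Call a step *crowded* if $\sigma_t$ has more than $yN/4$ neighbours on the path. By the edge-isoperimetric inequality, $n+1$ vertices of the cube span at most $\frac12(n+1)\log_2(n+1)$ edges. The crowded reluctant steps thus gain at most $CT\log N/(yN)$ in total.

At any other reluctant step, the neighbours off the path have total density at least $N/7-N/16\ge N/13$ throughout $(E_{t+1},E_t)$. Their energies must avoid this interval. These energies are independent, and the intervals of different steps are disjoint. If the uncrowded reluctant steps gain $D'$ in total, the probability of avoiding all the intervals is at most $e^{-ND'/13}$. There are at most $2N^T$ paths, so w.h.p. $D'\le26\,T\log N/N$. This proves (4).

W.h.p. at most $2PT+\sqrt N$ of the first $T$ coins are greedy. Apply Lemma 2 at each possible first time $n\le T$ at which $\sigma_n$ is not typical. By Lemma 1, the total probability is at most
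$$o(1)+(T+1)\exp\Big(\frac{2\Delta}y+(4PT+2\sqrt N+1)\log N-cy^6N\Big).$$
This tends to zero if $c_1$ is small enough, since $y^6N\ge N^{7/10}$.

### 3.3 The upper bound

W.h.p. the range of $\hat H$ has length at most $4N$. For a fixed path of $n$ steps, the probability that its energies decrease within $4N$ of $E_0$ is at most $(N/y)^n/n!$. Summing over $N^n$ paths gives at most $(eN^2/yn)^n$. Hence $\tau\le3N^2/y+1$ w.h.p.

To use the greedy moves, condition on the history $(\sigma_s,E_s)_{s\le t}$ and on the coins. The energies off the path remain independent. Each is conditioned to avoid $(E_{s+1},E_s)$ for every adjacent $\sigma_s$ left by a reluctant move, and $(-\infty,E_{s+1})$ for every adjacent $\sigma_s$ left by a greedy move. Thus a neighbour $v$ of $\sigma_t$ either cannot lie below $E_t$, or has been conditioned only on a set above $E_t$.

Let $q_v$ be the conditional probability that $v$ lies below $E_t$. Since $F(u-y)\ge F(u)/e$ by (2), it lies below $E_t-y$ with probability at least $q_v/e$. The function $s\mapsto1-\prod_v(1-sq_v)$ is concave on $[0,1]$. Therefore
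$$\mathbb P(\text{a greedy step gains at least }y\mid\text{history})\ge e^{-1}\,\mathbb P(\text{a move is possible}\mid\text{history}).$$

So each greedy coin either stops the process or gains at least $y$, with conditional probability at least $1/e$. There can be at most $4N/y$ such gains. W.h.p. the process stops within $20N/y$ greedy coins, and so $\tau\le40N/(Py)$. The two upper bounds complete the proof of Theorem 1. ∎

### 3.4 The cooling rate

We prove Theorem 2. With $a=(\log N)^{-1/2}$ we have $\Delta/y=o(a^2y^6N)$. The argument of Section 3.2 then shows that w.h.p. $\sigma_0,\dots,\sigma_T$ are all $a$-typical.

Call a time $t$ *regular* if $\sigma_t$ is $a$-typical, satisfies (3), and is at Hamming distance at least 3 from every $\sigma_s$ with $s\le t-20$. At a regular time, all but at most 40 neighbours of $\sigma_t$ have their unconditioned law given the history.

Lower a level continuously from $E_t$ until it meets a neighbour. By (2) and Section 3.3, each neighbour is met at hazard rate at most $1/y$. Over the first $\log^2N/N$ units of descent, the total hazard rate is
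$$(1+o(1))\,\nu(\sigma_t,o(1))+O(1/y)=(1+o(1))\frac N{2\sqrt{2\pi}} .$$
It follows that the gain exceeds $\log^2N/N$ with probability at most $e^{-c\log^2N}$, and that any given neighbour is chosen with probability at most $C/(yN)$. Moreover, $N$ times the gain, truncated at $\log^2N$, has conditional mean $2\sqrt{2\pi}+o(1)$ and bounded conditional variance.

There are at most $CN^{k/2}$ walks of length $k\le22$ between two given vertices. Hence at most $CN^{11}$ walks of length 20 from $\sigma_{t-20}$ end within distance 2 of a given earlier $\sigma_s$. The probability of following one of them through regular times is at most $CN^{11}(yN)^{-20}\le CN^{-8}$.

Summing over pairs $s,t\le N^2$ shows that w.h.p. all times up to $T$ are regular. Chebyshev's inequality for the martingale of centred, truncated gains finishes the proof. ∎

## 4 Results for the Sherrington–Kirkpatrick model

From now on $J$ has the SK distribution and the energy is the unperturbed $H$. A *guide* is a configuration $\sigma^*$ that may depend on $J$ in any way. The initial configuration is uniform and independent of both.

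**Theorem 3.** *For every $\varepsilon>0$ there is a randomized rule, with inputs $J$ and $\sigma^*$, such that w.h.p.:*

- *every flip strictly lowers $H$;*
- *there are at most $C_\varepsilon N$ flips;*
- *the final energy is at most $H(\sigma^*)+\varepsilon N$.*

*The rule uses $C_\varepsilon N^2$ operations. Real arithmetic, random draws and Gaussian integrals of dimension depending only on $\varepsilon$ are counted at unit cost.*

Suppose the zero-temperature Parisi order parameter is strictly increasing on $[0,1)$. Then [10] finds w.h.p. a guide within $\varepsilon N$ of the ground state energy, in $C_\varepsilon N^2$ operations, given the Parisi functions. A proof of this hypothesis appears in the preprint [15].

With that guide, Theorem 3 gives a descent to the Parisi energy, up to $2\varepsilon$ per spin. It has the order of cost of $N$ greedy flips with their field updates. For comparison, the simulations of [4] place the greedy energy near $-0.723$, against the Parisi value $-0.763$.

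The proof moves the mean magnetization along a ray towards the guide. Spins flip towards it when the fluctuating part of their field is close to zero. Additional flips at nearly zero total field keep these fluctuations alive.

### 4.1 Preparation

Put $\beta=\varepsilon/6$, assumed small. Start from $x=\sigma^*$. While some $x_i\ne0$ has $x_i(Jx)_i<2\beta$, set that coordinate to zero. Each removal raises $H$ by less than $2\beta$, so $H(x)\le H(\sigma^*)+2\beta N$.

If $H(x)>-3\beta N$, make no flips. This suffices because the initial energy is $o(N)$ w.h.p. Otherwise the support of $x$ has at least $2\beta N$ sites.

Let $W$ be $J$ with independent $\mathcal N(0,2/N)$ diagonal entries added. W.h.p. $\|W\|\le3$ and $\max|W_{ii}|\le N^{-1/3}$. Change the signs of the spins so that $x\in\{0,1\}^N$, and put $b=Wx$. Then $b_i\ge\beta$ on the support. At least $\beta N$ support sites have $b_i\le3/\sqrt\beta$, and we call these *refresh sites*.

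Spins will be selected in batches. A batch has *margin* $\gamma$ if it contains only spins with $\lambda_i\le-\gamma/2$, each selected independently with probability at most $\gamma^3$.

**Lemma 3.** *For small fixed $\gamma$, w.h.p. such a batch can be flipped one spin at a time, with each flip lowering $H$.*

*Proof.* W.h.p. the batch $B$ has at most $2\gamma^3N$ sites. A net argument and a union bound give
$$\|J_{BB}\|\le C\sqrt{\gamma^3\log(1/\gamma)}<\gamma/4$$
simultaneously for all sets of this size.

For $i\in B$, consider its value of $\lambda_i$ after the rest of $B$ has been flipped. These values sum to at most $(-\gamma/2+2\|J_{BB}\|)|B|<0$. So some spin can be flipped last. Remove it and repeat. This finds the order in $O(N^2)$ operations. ∎

### 4.2 A single-site process

For each site $i$ we shall choose Lipschitz functions $p_{i,k}(Z_0,\dots,Z_{k-1})$, with $p_{i,0}=0$ and $|p_{i,k}|\le1-\kappa$, where $\kappa=\beta/10$. They vanish off the support of $x$.

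Put $d_k=p_{k+1}-p_k$, omitting the site index. A spin starts uniform. At step $k$, if it differs from $\operatorname{sign}d_k$, it flips with probability
$$\frac{|d_k|}{1-p_k\operatorname{sign}d_k}.\tag{5}$$
Call the resulting spin $\bar\sigma_{i,k}$. Its conditional mean given $Z$ is $p_{i,k}$.

The sequence $Z$ is centred Gaussian. Its covariance $Q$ and the response coefficients are defined recursively by
$$Q_{kl}=\frac1N\sum_i\operatorname{Cov}(\bar\sigma_{i,k},\bar\sigma_{i,l}),\qquad c_{kl}=\frac1N\sum_i\mathbb E\,\partial_lp_{i,k}.$$
We shall arrange that $\mathbb Ep_{i,k}=m_kx_i$, with $0=m_0<\dots<m_K$.

In the actual dynamics, let $\sigma_k$ be the configuration after $k$ batches. Use (5) with $Z_k$ replaced by the $i$-th coordinate of
$$z_k=W\xi_k-\sum_{l<k}c_{kl}\xi_l,\qquad \xi_k=\sigma_k-m_kx.$$
This definition gives the deterministic bound
$$\big|(J\sigma_k)_i-m_kb_i-z_{k,i}\big|\le2\sum_l|c_{kl}|+N^{-1/3}.\tag{6}$$

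Write $\mathcal F_l=\sigma(Z_0,\dots,Z_l)$ and $\Lambda_i=\sum_{l\le j<k}|d_{i,j}|$. We need the inequality
$$\operatorname{Var}(Z_k\mid\mathcal F_l)\ge\frac{\kappa^2}{4N}\sum_i\mathbb E\min(1,\Lambda_i).\tag{7}$$
The left side is the least-squares error in predicting the centred spin at time $k$ from those at times up to $l$. It is therefore at least the site average of $\mathbb E\operatorname{Var}(\bar\sigma_k\mid\bar\sigma_l,Z)$.

Given $Z$, the spin is a two-state Markov chain. Let $a,a'$ be its two probabilities of changing state between times $l$ and $k$. By (5), $0\le1-a-a'\le e^{-\Lambda/2}$. The first inequality gives $a,a'\le1-\kappa/2$. The average conditional variance is then at least $\kappa^2(a+a')$, and (7) follows.

**Lemma 4.** *For every sufficiently small $\gamma$, the functions $p_{i,k}$ can be chosen so that:*

1. *$\mathbb Ep_{i,k}=m_kx_i$ and $1-\beta\le m_K\le1-0.9\beta$;*
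2. *$\sum_l|c_{kl}|\le\gamma/5$ for every $k$;*
3. *every batch has margin $\gamma$ or $\beta\gamma^5$.*

*The number $K$, the Lipschitz constants and $\|Q^{-1}\|$ are bounded in terms of $\beta$ and $\gamma$.*

*Proof.* Constants in this proof depend only on $\beta$. Note that $Q_{kk}\in[\beta/2,1]$. Let $\omega$ be a smooth even function with values in $[0,1]$, supported in $[-1,1]$ and equal to 1 on $[-1/2,1/2]$.

On the support of $x$ we take $p=f+q+r$, with $0\le f\le\beta/20$, $0\le q\le1-\beta/4$ and $|r|\le\beta/20$. The part $q$ will be even in $Z$, so it contributes nothing to $c_{kl}$. This use of functions with zero mean derivative is familiar from orthogonal message passing [16].

*Initial step.* Set $m_1=\gamma^5$. Let $p_1=f$ be the multiple of $\omega(Z_0/\gamma-2)$ with mean $m_1$. Then $f\le C\gamma^4$, and the batch has margin $\gamma$. Its contribution to the response is $\mathbb Ef'=\mathbb E[Z_0f]\le3\gamma m_1$.

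*First stage.* Increase $m_k$ by $\delta_1=m_1^5$ at each step, until it passes a small constant $m_*$ at step $k_*$. Keep $r=0$. With $w=\beta m_1/4$ and $q_1=0$, set
$$q_{k+1}=q_k+\alpha_k\,\omega(Z_k/w)(1-4q_k)_+ ,$$
where $\alpha_k$ is chosen to make the mean increment $\delta_1$.

We claim inductively that $\alpha_k\,\mathbb E\omega(Z_k/w)\le2\delta_1$. By (7), $\operatorname{Var}(Z_k\mid Z_l)\ge c(k-l)\delta_1$. Hence
$$\mathbb E[\omega(Z_k/w)q_k]\le\sum_{1\le l<k}\frac{Cw\delta_1}{\sqrt{(k-l)\delta_1}}\le Cw\sqrt{m_*}.$$
Also $\mathbb E\omega(Z_k/w)\ge cw$. For $m_*$ small enough the claim follows.

Thus $\alpha_k\le Cm_1^4$ and $q_k\le1/4$. By (6), every selected spin is $-1$ and has field at least $\beta m_1/2$. These batches have margin $\beta m_1$.

*Second stage.* Put $\delta=\gamma^5$ and increase $m_k$ by $v\delta$ at each step until it passes $1-\beta$. The constant $v>0$ is fixed below. We ignore the harmless rounding of step counts to integers.

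Now take $w=\beta m_*/4$. Let $\chi$ equal 1 below $1-\beta/2$, vanish above $1-\beta/3$, and be linear between. Set
$$q_{k+1}=q_k+\alpha_{i,k}\,\omega(Z_k/w)\chi(q_k),$$
where $\alpha_{i,k}$ is chosen so that the mean increment of $p$ is $v\delta$.

At refresh sites, let $r_k$ be $R_k=\sum_{k_*\le l<k}G_l(Z_l)$ clipped to $[-\beta/20,\beta/20]$. Here
$$G_l(z)=\frac\delta\gamma\,\frac{\omega(s-2)-\omega(s+2)}{|z|\,\varphi_l(z)},\qquad s=\frac{z+m_lb_i}\gamma,$$
and $\varphi_l$ is the density of $Z_l$. At other sites $r=0$.

The support of $G_l$ lies in a fixed compact subset of $(-\infty,-w)$. Consequently $\mathbb EG_l'(Z_l)=0$, by Gaussian integration by parts, and
$$|G_l|\le\frac{C\delta}\gamma,\quad |G_l'|\le\frac{C\delta}{\gamma^2},\quad \int|G_l|\le C\delta,\quad\Big|\int G_l\Big|\le C\delta\gamma,\quad \mathbb EG_l^-(Z_l)\ge c\delta.\tag{8}$$

We prove by induction on $k$ that the construction is valid and that, for constants $c_0,\tau_0\in(0,1)$,
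$$\operatorname{Var}(Z_j\mid\mathcal F_l)\ge c_0\min\{(j-l)\delta,\tau_0\}\qquad(k_*\le l<j\le k).\tag{9}$$

*(a) Clipping is rare.* Let $V$ denote the variance in (9). By (8),
$$|\mathbb E[G_j\mid\mathcal F_l]|\le C\delta\gamma/V,\qquad \mathbb E[|G_j|\mid\mathcal F_l]\le C\delta/\sqrt V.$$
Fix $n\le k+1$ and put $S_l=\sum_{l<j<n}G_j$. Summing these bounds gives $|\mathbb E[S_l\mid\mathcal F_l]|\le u:=C\gamma\log(1/\gamma)$. Expanding the square gives
$$\mathbb E[S_l^2\mid\mathcal F_l]\le(C\delta/\gamma+2u)\sum_{l<j<n}\mathbb E[|G_j|\mid\mathcal F_l]\le Cu.$$

The martingale $\mathbb E[R_n\mid\mathcal F_l]$ therefore starts at $O(u)$, has increments $O(u)$, and always has remaining variance $O(u)$. By Doob's inequality, each further excursion of size $C\sqrt u$ has conditional probability at most $1/2$. Iterating at stopping times yields
$$\mathbb P(|R_n|\ge\beta/40)\le e^{-c/\sqrt u}\le\gamma^{10}.\tag{10}$$

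*(b) The response is small.* Since $\mathbb EG_l'=0$, only clipped paths contribute to $\mathbb E\partial_lr_{k+1}$. By (8) and (10), these contributions sum in absolute value to at most $C\gamma^8$. Together with the contribution of $f$, this gives assertion 2. The same estimates give $|\mathbb E(r_{k+1}-r_k)|\le C\delta\gamma\le v\delta$.

*(c) The mean can be advanced.* Assume inductively that the earlier second-stage coefficients satisfy $0\le\alpha\le\beta\delta/4$. During the first $1/\delta$ steps, $\chi(q_k)=1$.

After that, take $l=k-1/\delta$. Since $\mathbb Eq_l\le1-0.85\beta$, the event $\{q_l\le1-3\beta/4\}$ has probability at least $\beta/10$. On this event $\chi(q_k)=1$.

Given $\mathcal F_l$, the variable $Z_k$ is Gaussian with variance in $[c_0\tau_0,1]$. Its conditional mean is at most $\sqrt{20/\beta}$ in absolute value, outside an event of probability $\beta/20$. Hence
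$$\mathbb E[\omega(Z_k/w)\chi(q_k)]\ge a_0>0,$$
with $a_0$ independent of $v$ and $\gamma$. By (b), $0\le\alpha_{i,k}\le2v\delta/a_0$. The choice $v=a_0\beta/8$ closes this part of the induction.

*(d) The variance is renewed.* Suppose $h=(k+1-l)\delta\le\tau_0$. At a refresh site, $\Lambda\ge\Lambda':=\sum_{l\le j\le k}G_j^-$ unless clipping interferes. By (10), that has probability at most $h\gamma^5$. By (8) and (9),
$$\mathbb E\Lambda'\ge ch,\qquad \mathbb E\Lambda'^2\le\big(C\delta/\gamma+C\sqrt{\tau_0/c_0}\big)\,\mathbb E\Lambda'.$$
If the bracket is at most 2, the inequality $\min(1,s)\ge s-s^2/4$ gives $\mathbb E\min(1,\Lambda')\ge ch/2$.

Then (7) gives (9) at time $k+1$, with $c_0$ independent of $\tau_0$. We fix $c_0$ first, and then take $\tau_0$ small enough for the bracket. For longer lags, conditioning on fewer variables only increases the variance. The constants are thus chosen in the order $m_*,c_0,\tau_0,v,\gamma$.

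Finally, $d_k>0$ only when $m_kb_i+z\ge\gamma$, and $d_k<0$ only when $m_kb_i+z\le-\gamma$. Also $|d_k|\le C\gamma^4$. By (6), the second-stage batches have margin $\gamma$.

At every step, (7) bounds $\operatorname{Var}(Z_{k+1}\mid\mathcal F_k)$ from below, since $\mathbb E|d_k|\ge m_{k+1}-m_k$ on the support. This bounds $\|Q^{-1}\|$. The Lipschitz bounds follow from the explicit recursions. ∎

### 4.3 Passage to the spin system

We use Gaussian conditioning, as in [17, 18]. A further argument is needed because the guide depends on $J$.

**Lemma 5.** *Fix $x$, and condition on the action of $W$ on a subspace $U\ni x$ of fixed dimension. Suppose that $\|W|_U\|\le3$ and that $x,b$ satisfy the bounds of Section 4.1. For large $N$, with conditional probability at least $1-e^{-cN}$,*
$$|\sigma_K^TW\sigma_K-m_K^2\,x^TWx|\le\gamma N.\tag{11}$$
*The constant $c>0$ depends only on $\beta$ and $\gamma$, and not on $\dim U$.*

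*Proof.* For vectors, write $A\approx A'$ if, for every $\theta>0$, the inequality $\|A-A'\|\le\theta\sqrt N$ fails with probability at most $e^{-c(\theta)N}$ for large $N$. For scalars use $|A-A'|\le\theta$.

Let $e_0,e_1,\dots$ be the Gram–Schmidt vectors of $\xi_0,\xi_1,\dots$ relative to $U$. Let $\Pi_k$ project onto $U+\operatorname{span}(e_0,\dots,e_{k-1})$. By rotation invariance,
$$\sqrt N(1-\Pi_k)We_k=(1-\Pi_k)g_k+g_k'e_k,\tag{12}$$
where $g_k$ is a standard Gaussian vector and $g'_k$ a standard Gaussian scalar, both independent of the past.

Write $Q=\Gamma\Gamma^T$ with $\Gamma$ lower triangular, and put $Z_k=\sum_j\Gamma_{kj}g_j$. Drive spins $\bar\sigma$ with $Z$, using the same initial spins and uniform random numbers as for $\sigma$. The sites of this auxiliary system are independent and follow Section 4.2.

Assume that $\sigma_l\approx\bar\sigma_l$ for $l\le k$ and $z_l\approx Z_l$ for $l<k$. Concentration for independent sums and Gaussian integration by parts give
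$$\frac{\langle\xi_j,\xi_l\rangle}N\approx Q_{jl},\qquad\frac{\langle g_l,\xi_k\rangle}N\approx\sum_{n<k}c_{kn}\Gamma_{nl}.$$
The projection of each $\xi_l$ onto $U+WU$ is $\approx0$, by Hoeffding's inequality on a net of that subspace. The size of the net does not affect the exponential rate. Since $Q^{-1}$ is bounded,
$$\xi_l\approx\sqrt N\sum_j\Gamma_{lj}e_j\qquad(l\le k).$$

Symmetry of $W$ and (12) now give
$$\sqrt NWe_j\approx g_j+\sum_{l<j}\langle g_l,e_j\rangle e_l\qquad(j\le k).$$
For $j\le l$ we have $\langle g_l,e_j\rangle/\sqrt N\approx0$, by independence. Combining these relations,
$$W\xi_k\approx Z_k+\sum_{l<k}\frac{\langle g_l,\xi_k\rangle}{\sqrt N}\,e_l\approx Z_k+\sum_{n<k}c_{kn}\xi_n .$$
Thus $z_k\approx Z_k$. The probabilities (5) are Lipschitz and the next uniform numbers are independent of the past, so $\sigma_{k+1}\approx\bar\sigma_{k+1}$. This completes the induction.

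At the last step, $\langle b,\xi_K\rangle/N\approx0$ and
$$\xi_K^TW\xi_K/N\approx2\sum_lc_{Kl}Q_{Kl}.$$
The right side has absolute value at most $2\gamma/5$, which proves (11). ∎

*Proof of Theorem 3.* Fix $x\in\{0,\pm1\}^N$. Let $\pi_x(W)$ be the probability, given $W$, that (11) fails. Set it to zero if the bounds of Section 4.1 do not hold for $x$.

Run $n$ independent copies of the dynamics on the same $W$. Apply Lemma 5 to each in turn, including in $U$ all vectors multiplied by $W$ in the earlier copies. The event $\|W\|\le3$ implies the required bound on each $W|_U$. Therefore
$$\mathbb E\big[\pi_x(W)^n;\ \|W\|\le3\big]\le e^{-cnN}.$$
For a large fixed $n$, Markov's inequality gives
$$\mathbb P\big(\pi_x(W)>e^{-cN/2},\ \|W\|\le3\big)\le4^{-N}.$$
A union bound over the $3^N$ vectors $x$ shows that (11) holds w.h.p. however the guide depends on $J$.

Since $|H(x)|\le3N/2$ and $1-m_K^2\le2\beta$, taking $\gamma\le\beta$ gives
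$$H(\sigma_K)\le H(x)+4\beta N\le H(\sigma^*)+\varepsilon N.$$
By Lemmas 3 and 4, w.h.p. every batch can be executed by strictly decreasing single flips. There are at most $KN$ flips. The preparation of $x$, the $K$ matrix–vector products and the ordering of the batches take $C_\varepsilon N^2$ operations. ∎
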